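\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\wK{\widetilde K}

\begin{document}

\title[Self-embeddings of Bedford-McMullen carpets]{A short proof that self-embeddings of Bedford-McMullen carpets are not oblique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Xiao's theorem that a Bedford-McMullen carpet admits no oblique self-embedding similitude. A single argument covers dependent and independent bases, and contractions as well as isometries. It uses no measures, dimensions or tangent sets, and it proves more: the linear part of any affine map sending the carpet into itself is triangular or anti-diagonal. We also obtain a short derivation of the logarithmic commensurability of the similarity ratio.
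\end{abstract}

\maketitle

\section{Introduction}

A fractal built on a rigid grid is expected to contain only those copies of itself that respect the grid. To make this precise, one studies the \emph{self-embedding similitudes} of a set $K\subset\R^d$. These are the maps $f(z)=\lambda Oz+\eta$, with \emph{ratio} $\lambda>0$ and $O$ orthogonal, such that $f(K)\subset K$.

The prototype of such rigidity is Furstenberg's $\times2,\times3$ theorem~\cite{Fur67}. For homogeneous self-similar subsets of the line with the open set condition and dimension less than one, Feng and Wang~\cite{FW09} showed that $\lambda$ is a rational power of the defining ratio. Elekes, Keleti and M\'ath\'e~\cite{EKM10} treated strongly separated self-similar sets in $\R^d$. This paper concerns the self-affine sets introduced in~\cite{Bed84,Mcm84}.

\begin{definition}
Fix integers $n>m\geq2$ and a set of \emph{digits} $\Lambda\subset\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$ with $1<\#\Lambda<mn$. The \emph{Bedford-McMullen carpet} $K=K(n,m,\Lambda)$ is the non-empty compact set satisfying
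\[
    K=\bigcup_{(i,j)\in\Lambda}\varphi_{i,j}(K),\qquad\text{where }\ \varphi_{i,j}(x,y)=\Big(\frac{x+i}{n},\frac{y+j}{m}\Big).
\]
A similitude of $\R^2$ is \emph{oblique} if the image of the $x$-axis is neither horizontal nor vertical.
\end{definition}

When $\frac{\log n}{\log m}\notin\Q$, Algom and Hochman~\cite{AH19} proved that, apart from certain product carpets, every self-embedding similitude is a non-oblique isometry. They combined a description of the tangent sets of $K$ with the projection theorem of Peres and Shmerkin~\cite{PS09}. Xiao then removed the arithmetic hypothesis from the non-obliqueness statement.

\begin{theorem}[{\cite[Theorem 1.4]{Xiao}}]\label{thm:xiao}
A Bedford-McMullen carpet that is not contained in a line has no oblique self-embedding similitude.
\end{theorem}

The proof in~\cite{Xiao} relies on a projection theorem from~\cite{FJS10} for independent bases. For dependent bases it treats contractions and isometries separately, using rescaled limits, a commensurability theorem for horizontal slices, and an analysis of the one-sided isolated points of these slices. Another proof is contained in recent work of Hu, Ruan and Xiao~\cite[Theorem 1.4]{HRX}, who assume only that $K\cap f(K)$ has positive self-affine measure. They work with density points and limits of approximate squares, and one of their three cases reuses the boundary argument of~\cite{Xiao}.

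Our purpose is to prove Theorem~\ref{thm:xiao} directly from the definition of $K$. The argument does not need $f$ to be a similitude, or even to be invertible.

\begin{theorem}\label{thm:main}
Let $K$ be a Bedford-McMullen carpet and let $f$ be an affine map of $\R^2$ with $f(K)\subset K$. Then the linear part of $f$ is triangular or anti-diagonal.
\end{theorem}

The linear part of an oblique similitude has four non-zero entries, so Theorem~\ref{thm:xiao} is a special case. Each alternative in Theorem~\ref{thm:main} occurs. If $F$ is the middle-third Cantor set, then $[0,1]\times F$, $F\times[0,1]$ and $F\times F$ are Bedford-McMullen carpets, the last with $n=9$ and $m=3$ (see~\cite{HRX}). They are sent into themselves by the maps taking $(x,y)$ to $(\frac{x+y}2,y)$, $(x,\frac{x+y}2)$ and $(y,x)$, respectively. Affine self-embeddings of product carpets with independent bases were studied in~\cite[Theorem 1.2]{AH19}; we are not aware of an earlier statement for all carpets.

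The known restriction on the ratio follows quickly as well; see~\cite[Theorem 1.5]{Xiao} and~\cite[Theorem 1.6]{HRX}.

\begin{theorem}\label{thm:ratio}
If the carpet $K=K(n,m,\Lambda)$ is not contained in a line, then the ratio $\lambda$ of each self-embedding similitude of $K$ is a rational power of $n$ or of $m$. In particular, $\frac{\log\lambda}{\log n}\in\Q$ whenever $\frac{\log n}{\log m}\in\Q$.
\end{theorem}

We do not reprove the positive-measure results of~\cite{HRX}, the isometry statement of~\cite{AH19}, or the results of~\cite{Xiao} on the self-similar case $n=m$.

Here is the idea of the proof of Theorem~\ref{thm:main}. An oblique self-embedding forces more and more digits into $\Lambda$.
\begin{enumerate}
    \item Some row contains two digits, by the pigeonhole principle.
    \item Every row contains a digit. Indeed, two digits in one row provide small horizontal displacements inside $K$, and $f$ gives these a vertical component. This lets us add one more term to any rough arithmetic progression in the projection of $K$ to the $y$-axis. An empty row would bound the length of such progressions.
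    \item All digits are present, because the images of $f(K)$ under the iterates of $(x,y)\mapsto(nx,my)$ now become dense modulo $\Z^2$.
\end{enumerate}

The induction in the second step is the main new point. It replaces both the projection theorems and the analysis of slices. Several other ingredients have predecessors. The picture behind the proof, that a small piece of $K$ resembles a slice times the vertical projection, comes from~\cite{BK13,AH19}. The first and third steps use the mismatch between $n^{-\ell}$ and $m^{-\ell}$ in the spirit of~\cite[Propositions 2.1 and 2.2]{Xiao}. Controlling the two coordinates by separate blocks of digits, as in the third step, also occurs in the treatment of axis-interchanging isometries in~\cite{HRX}. That porous sets avoid long rough progressions is standard (see~\cite{FY18}, and~\cite{FHY19} for the related growth of sumsets), and a bound of this type is used in~\cite[Proposition 3.3]{Xiao}. None of these results is invoked below.

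Section~\ref{sec:pre} fixes notation and records two simple lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Fix a carpet $K=K(n,m,\Lambda)\subset[0,1]^2$. Let $\pi_1,\pi_2$ be the coordinate projections and let $\|t\|$ be the distance from $t$ to $\Z$. Composition of maps is written as juxtaposition. The \emph{$j$-th row} consists of the digits with second entry $j$. The projection $Y:=\pi_2(K)$ is the set of sums $\sum_{k\geq1}j_km^{-k}$ in which every $j_k$ indexes a non-empty row.

A \emph{level-$\ell$ cylinder} is a set $\varphi_{i_1,j_1}\cdots\varphi_{i_\ell,j_\ell}(K)$ with all $(i_t,j_t)\in\Lambda$. It lies in a closed grid rectangle of width $n^{-\ell}$ and height $m^{-\ell}$, and the cylinders of each level cover $K$.

Put $T(x,y):=(nx,my)$ and $\wK:=K+\Z^2$. The set $\wK$ is closed, and
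\begin{equation}\label{eq:inv}
    T(\wK)\subset\wK,\qquad \wK\neq\R^2.
\end{equation}
The inclusion holds because $T(K)=K+\Lambda$. For the second assertion, note that $\wK$ misses the open grid rectangle of any $(i,j)\notin\Lambda$.

\subsection{Two observations on the vertical projection}
For $r\geq0$, we call real numbers $y_0<\cdots<y_r$ an \emph{$r$-chain} if there is $\delta>0$ such that
\begin{equation}\label{eq:chain}
    \delta<y_t-y_{t-1}<n\delta,\qquad 1\leq t\leq r.
\end{equation}

\begin{lemma}\label{lem:chain}
If $Y$ contains an $r$-chain with $r=2nm^2$, then $Y=[0,1]$.
\end{lemma}
\begin{proof}
Otherwise some row, say the $j$-th, is empty, and $Y+\Z$ misses $U:=(\frac jm,\frac{j+1}m)+\Z$. Since $m(Y+\Z)\subset Y+\Z$, the set $Y$ misses $m^{-q}U$ for every $q\geq0$. As $r\delta<1$, we can choose $q\geq0$ with $m^{-q-2}<n\delta\leq m^{-q-1}$. Then $y_r-y_0>r\delta>2m^{-q}$, so $[y_0,y_r]$ contains a component of $m^{-q}U$. This interval has length $m^{-q-1}\geq n\delta$ and contains no $y_t$, contrary to~\eqref{eq:chain}.
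\end{proof}

When $Y=[0,1]$, each cylinder is a good substitute for a vertical segment.

\begin{lemma}\label{lem:segment}
Assume $Y=[0,1]$. Let $C$ be a level-$\ell$ cylinder and let $L(x,y)=\alpha x+\beta y+\gamma$ with $|\beta|\geq m^\ell$. Then for every $u\in\R$ there is $z\in C$ with $\|L(z)-u\|\leq|\alpha|n^{-\ell}$.
\end{lemma}
\begin{proof}
Fix $x_0\in\pi_1(C)$. Since $\pi_2(C)$ is an interval of length $m^{-\ell}$, it contains some $y$ with $L(x_0,y)-u\in\Z$. Take $z=(x,y)\in C$ and note that $|x-x_0|\leq n^{-\ell}$.
\end{proof}

\section{Non-obliqueness of self-embeddings}\label{sec:main}

Throughout this section,
\[
    f(x,y)=(ax+by,\ cx+dy)+\eta
\]
is an affine map with $f(K)\subset K$. The three propositions below are the three steps of the outline.

\begin{proposition}\label{prop:row}
If $b\neq0$, then some row contains two digits.
\end{proposition}
\begin{proof}
Suppose not. Then at least two rows are non-empty, so $Y$ is infinite. Moreover, the level-$\ell$ cylinders lie in distinct strips $\R\times[pm^{-\ell},(p+1)m^{-\ell}]$, $p\in\Z$. Let $\varphi$ be one of the maps $\varphi_{i,j}$, $(i,j)\in\Lambda$. The set $f\varphi^\ell(K)\subset K$ has height at most $(|c|+|d|)m^{-\ell}$, so it is covered by at most $M:=\lfloor|c|+|d|\rfloor+2$ cylinders of level $\ell$.

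Fix $M+1$ points of $K$ with distinct second coordinates. For every $\ell$, two of them, say $(x,y)$ and $(x',y')$, are sent by $f\varphi^\ell$ into the same level-$\ell$ cylinder. Comparing the first coordinates of their images gives
\[
    |an^{-\ell}(x-x')+bm^{-\ell}(y-y')|\leq n^{-\ell}.
\]
Hence $|b||y-y'|\leq(1+|a|)(m/n)^\ell$, which is impossible for large $\ell$.
\end{proof}

For the second step we shrink a given chain, use the two digits to place a horizontal translate beside its last point, and apply $f$.

\begin{proposition}\label{prop:full}
If $cd\neq0$ and some row contains two digits, then $Y=[0,1]$.
\end{proposition}
\begin{proof}
Label the two digits $(i,j)$ and $(i',j)$ so that $\kappa:=(i'-i)c/d>0$. Write $\varphi:=\varphi_{i,j}$ and $\psi:=\varphi_{i',j}$. Then
\begin{equation}\label{eq:shift}
    \varphi^{k-1}\psi\varphi^{\ell-k}(z)=\varphi^\ell(z)+\big((i'-i)n^{-k},0\big),\qquad 1\leq k\leq\ell.
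\end{equation}
By Lemma~\ref{lem:chain}, it is enough to show that $Y$ contains an $r$-chain for every $r$. We use induction, starting from a single point.

Let $z_t=(x_t,y_t)\in K$, $0\leq t\leq r$, satisfy~\eqref{eq:chain} for some $\delta>0$. Given $k$, let $\ell$ be the integer with
\[
    \delta<\kappa m^\ell n^{-k}\leq m\delta.
\]
Since $n>m$, we have $\ell\geq k$ for all large $k$. Define points of $Y$ by
\[
    y'_t:=\pi_2f\varphi^\ell(z_t)\quad(0\leq t\leq r),\qquad y'_{r+1}:=\pi_2f\varphi^{k-1}\psi\varphi^{\ell-k}(z_r).
\]
Using~\eqref{eq:shift} for the last difference, we get
\[
    \frac{m^\ell}{d}\,(y'_t-y'_{t-1})=
    \begin{cases}
        y_t-y_{t-1}+\dfrac cd\Big(\dfrac mn\Big)^{\ell}(x_t-x_{t-1}), & 1\leq t\leq r,\\[8pt]
        \kappa m^\ell n^{-k}, & t=r+1.
    \end{cases}
\]
For large $k$, all these numbers lie in the open interval $(\delta,n\delta)$. So $y'_0,\ldots,y'_{r+1}$, read backwards if $d<0$, form an $(r+1)$-chain with $|d|m^{-\ell}\delta$ in place of $\delta$.
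\end{proof}

In the last step we approximate an arbitrary point modulo $\Z^2$. We first adjust the second coordinate. We then adjust the first coordinate within a cylinder so small that the second barely moves.

\begin{proposition}\label{prop:dense}
If $Y=[0,1]$, then $bd=0$.
\end{proposition}
\begin{proof}
Suppose $bd\neq0$ and let $(u,v)\in\R^2$. Take $p\geq1$ with $|d|m^p\geq1$, and then $k>p$ with $|b|n^k\geq m^{k+p}$. Write $T^kf=(L_1,L_2)$. The linear parts of $L_1$ and $L_2$ are $n^k(ax+by)$ and $m^k(cx+dy)$.

Lemma~\ref{lem:segment}, applied to $L_2$ and any cylinder of level $k-p$, gives $z\in K$ with
\[
    \|L_2(z)-v\|\leq|c|n^p(m/n)^k.
\]
Applied to $L_1$ and a cylinder of level $k+p$ containing $z$, it gives a point $z'$ of that cylinder with
\[
    \|L_1(z')-u\|\leq|a|n^{-p}.
\]
Since $z$ and $z'$ share this cylinder, $|L_2(z')-L_2(z)|\leq(|c|+|d|)m^{-p}$. Now $T^kf(z')\in\wK$ by~\eqref{eq:inv}, so
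\[
    \dist\big((u,v),\wK\big)\leq|a|n^{-p}+(|c|+|d|)m^{-p}+|c|n^p(m/n)^k.
\]
Letting $k\to\infty$ and then $p\to\infty$ shows that $(u,v)\in\wK$. Thus $\wK=\R^2$, contrary to~\eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:xiao} and~\ref{thm:main}]
If $bcd\neq0$, then Propositions~\ref{prop:row} and~\ref{prop:full} give $Y=[0,1]$, which contradicts Proposition~\ref{prop:dense}. Hence $bcd=0$ for every affine map sending $K$ into itself. This already proves Theorem~\ref{thm:xiao}.

If the linear part of $f$ is not triangular, then $bc\neq0$ and so $d=0$. The linear part of $f^2$ is then $\big(\begin{smallmatrix}a^2+bc&ab\\ ac&bc\end{smallmatrix}\big)$. Since $f^2(K)\subset K$, we get $(ab)(ac)(bc)=0$, that is, $a=0$.
\end{proof}

\section{Logarithmic commensurability of the ratio}\label{sec:ratio}

Here we need one outside result, a special case of the theorem of Feng and Wang.

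\begin{lemma}[{\cite[Theorem 1.1]{FW09}}]\label{lem:fw}
Let $D\subset\{0,\ldots,N-1\}$ with $1<\#D<N$, and let $E=\{\sum_{k\geq1}e_kN^{-k}:e_k\in D\}$. If $\lambda E+t\subset E$ for some $\lambda>0$ and $t\in\R$, then $\lambda$ is a rational power of $N$.
\end{lemma}

As in~\cite{HRX}, we apply it to a coordinate projection whenever possible. The remaining case is a variant of Proposition~\ref{prop:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $f$ be the similitude. Comparing diameters gives $\lambda\leq1$, and we may assume $\lambda<1$. By Theorem~\ref{thm:xiao}, the orthogonal part of $f$ has order dividing $4$. After replacing $f$ by $f^4$, we may therefore assume $f(z)=\lambda z+\eta$. Then $f$ induces self-embeddings of ratio $\lambda$ of both $\pi_1(K)$ and $\pi_2(K)$, and neither set is a singleton. If one of them is not $[0,1]$, then Lemma~\ref{lem:fw} applies with $N=n$ or $N=m$, and we are done.

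Suppose both projections equal $[0,1]$, and let $(u,v)\in\R^2$. For $k\geq1$, let $q$ be the least integer with $\lambda^kn^q\geq1$. Then $\lambda^km^q<n(m/n)^q\to0$ as $k\to\infty$. Choose $\ell\geq1$ with $\lambda^km^{q+\ell}\geq1$ and put $g:=T^{q+\ell}f^k$, so that $g(K)\subset\wK$. Since $\pi_2g(K)$ is an interval of length at least $1$, some $z\in K$ satisfies $\pi_2g(z)-v\in\Z$. If $C$ is a level-$\ell$ cylinder containing $z$, then $\pi_1g(C)$ is an interval of length $\lambda^kn^q\geq1$, while $\pi_2g(C)$ has length $\lambda^km^q$. Hence $\dist((u,v),\wK)\leq\lambda^km^q$. Letting $k\to\infty$ gives $\wK=\R^2$, contrary to~\eqref{eq:inv}.
\end{proof}

\end{document}
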